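# Exceptional points of maximal order in nanofiber cavity QED networks with arbitrary decay rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $N$ two-level emitters in a nanofiber cavity and, more generally, any loop-free network of $n=N+1$ cavities and emitters. The decay rates are given. Only real detunings and real couplings are adjusted, with the mirrors matched to the total loss. We prove that, under coherent perfect absorption (CPA), the network can always be tuned to a pseudo-Hermitian exceptional point of the largest possible order $n$. Any other set of $n$ real absorption frequencies can be realized as well. The maximal order is also reached for almost every distribution of gain and loss on any such network. We give a combinatorial lower bound on the number of tunings, which is $N!$ for emitters in one cavity. For identical emitters we find all tunings in closed form. Finally, we derive sharp bounds on the flatness of the absorption line.

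## I. INTRODUCTION

Nanofiber cavities provide strong coupling to trapped atoms inside an optical fiber [1], and they can be joined into networks [2]. In these systems the detunings and couplings can be adjusted, whereas the decay rates are largely fixed by the emitters and the fiber.

Open systems of this kind are described by non-Hermitian Hamiltonians. At an exceptional point of order $m$ (EP$_m$), the Hamiltonian has an $m\times m$ Jordan block. The degenerate eigenvalue can be real without parity-time ($\mathcal{PT}$) symmetry, provided the Hamiltonian is pseudo-Hermitian [3]. A passive way to reach this regime is CPA [4], where the input fields act as an effective gain and an EP flattens the absorption line [5].

Zhang and You found a pseudo-Hermitian EP$_3$ for two magnon modes in a cavity [6]. Li, Li and Zhong proposed one for two emitters in a nanofiber cavity [7], which is our starting point. An EP$_3$ of CPA has since been observed [8], and the synthesis of EPs with three resonators is treated in Ref. [9].

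EPs of arbitrary order are known when further resources are available. In chain constructions, the gain and loss profile is itself designed [10,11]. In the star network of Wu *et al.* [12], the complex frequencies can be chosen in advance, but the couplings are then complex and are produced by digital feedback. High-order absorption zeros can also be obtained without EPs, from frequency-dependent phases [13].

These works leave open whether real parameters suffice when the losses are given. Counting parameters does not settle the question, because the equations need not have a real solution [14]. Related inverse eigenvalue problems have been solved for a free complex diagonal [15], for Hermitian matrices on trees [16], and for Jacobi matrices with a rank-one imaginary part [17]. None of these prescribes an arbitrary loss on every mode.

In this work we answer the question affirmatively for every loop-free network and every number of modes. The proof computes a topological degree by letting the decay rates diffuse along the couplings.

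Section II introduces the model. Section III solves the case of identical emitters and then proves the general result, Theorem 1. Section IV treats the spectra, Sec. V discusses implementation, and Sec. VI concludes.

## II. THE MODEL

### A. The effective Hamiltonian of the system

The network is a tree $T$ with nodes $v=0,1,\dots,N$, where $N\ge1$ and $n=N+1$. Each node is a cavity mode or a two-level emitter, with amplitude $\psi_v$, detuning $\delta_v$ from a reference frequency, and decay rate $\kappa_v$.

Node $0$ is the driven cavity. Its mirrors have decay rates $\alpha$ and $\beta$, and its intrinsic loss is $\kappa_{\rm int}$. We write $\kappa_{\rm ex}=\alpha+\beta$, so that $\kappa_0=\kappa_{\rm ex}+\kappa_{\rm int}$.

Every node $v\neq0$ has a parent $\hat v$, its neighbor on the path to node $0$. The two are linked by a coupling $g_v>0$, also written $g_{v\hat v}=g_{\hat vv}$. The branch $T_v$ consists of $v$ and all its descendants. For $N$ emitters in one cavity, $T$ is a star. Reference [7] is the star with $N=2$.

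To first order in the drive, the emitters are unsaturated and

$$
\dot\psi_v=-(i\delta_v+\kappa_v)\psi_v-i\sum_{u\sim v}g_{uv}\psi_u+f_v, \tag{1}
$$

where $u\sim v$ denotes neighbors. Only the cavity is driven, with $f_0=\sqrt{2\alpha}\,p_{\rm in}^{(1)}+\sqrt{2\beta}\,p_{\rm in}^{(2)}$. The outputs are

$$
p^{(1)}_{\rm out}=\sqrt{2\alpha}\,\psi_0-p^{(1)}_{\rm in},\qquad p^{(2)}_{\rm out}=\sqrt{2\beta}\,\psi_0-p^{(2)}_{\rm in}. \tag{2}
$$

When both outputs vanish, $f_0=2\kappa_{\rm ex}\psi_0$. Equation (1) then becomes $\dot\psi=-iH\psi$, with

$$
H=A-iK,\qquad K={\rm diag}(k_0,\dots,k_N). \tag{3}
$$

The real symmetric matrix $A$ contains the detunings and couplings. The rates are $k_v=\kappa_v$ for $v\ne0$ and $k_0=-\kappa_e$, where $\kappa_e=\kappa_{\rm ex}-\kappa_{\rm int}$ is the effective gain.

We shall also allow arbitrary real $k_v$. This covers undriven passive networks, networks with ports at several nodes, and networks with real gain.

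We put

$$
z_v=\delta_v-ik_v,\qquad t_v=g_v^2,\qquad \chi(x)=\det(x-H).
$$

Because $T$ has no loops, $\chi$ is a polynomial in $x$, $z$ and $t$. We denote by $\chi_v$ the same determinant with node $v$ deleted, and write $Q=\chi_0$.

### B. Pseudo-Hermiticity

A pseudo-Hermitian matrix has a real trace. Under CPA this requires

$$
\kappa_e=\sum_{v\ge1}\kappa_v, \tag{4}
$$

which fixes the total mirror rate.

Conversely, a real spectrum implies pseudo-Hermiticity, even at an EP. Write $H=VJV^{-1}$ with $J$ in Jordan form, and let $\Pi$ reverse the basis within each block. Then $\Pi J=J^{\mathsf T}\Pi$. Hence $\eta=(V^{-1})^\dagger\Pi V^{-1}$ is Hermitian and invertible, and $\eta H=H^\dagger\eta$.

An antiunitary symmetry such as $\mathcal{PT}$ would map $K$ to $-K$. With $N\ge2$ lossy nodes and one node with gain, the spectrum of $K$ is not symmetric, so no such symmetry exists.

We shall repeatedly use the sum rule

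$$
{\rm Re}\,{\rm tr}\,H^2=\sum_v\delta_v^2+2\sum_{v\ge1}t_v-\sum_vk_v^2. \tag{5}
$$

## III. EP$_n$ IN THE NANOFIBER CAVITY QED NETWORK

For the star, $Q(x)=\prod_{j\ge1}(x-z_j)$ and

$$
\frac{\chi(x)}{Q(x)}=x-z_0-\sum_{j=1}^N\frac{g_j^2}{x-z_j}. \tag{6}
$$

Suppose the $z_j$ are distinct. Comparing Eq. (6) with the partial fractions of $x^n/Q$ shows that $\chi=x^n$ exactly when

$$
z_0=-\sum_{j=1}^Nz_j,\qquad g_j^2=-\frac{z_j^{\,n}}{Q'(z_j)}. \tag{7}
$$

With complex couplings, this solves the problem [12]. With real couplings, the $N$ complex numbers in the second equation must all be positive, and only the real parts of the $z_j$ can be varied.

### A. The symmetric case of equal decay rates

Let $\kappa_1=\dots=\kappa_N=\kappa$ in the star, so that $\kappa_e=N\kappa$. As in the rank-one problem of Ref. [17], real and imaginary parts now separate.

Put $x=u-i\kappa$ with $u$ real. Then $Q$ is real, and Eq. (6) gives ${\rm Im}\,\chi=-n\kappa Q$. The condition $\chi=x^n$ therefore forces

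$$
Q(x)=\frac{(x+2i\kappa)^n-x^n}{2in\kappa}. \tag{8}
$$

The zeros of this polynomial are $z_j=\kappa\cot(j\pi/n)-i\kappa$. At each of them $z_j+2i\kappa=z_j^*$ and $(z_j^*)^n=z_j^n$, so

$$
Q'(z_j)=\frac{z_j^n}{2i\kappa}\Big(\frac1{z_j^*}-\frac1{z_j}\Big)=-\frac{z_j^n}{|z_j|^2}.
$$

The couplings in Eq. (7) are thus real:

$$
\delta_0=0,\qquad \delta_j=\kappa\cot\frac{j\pi}{n},\qquad g_j=\frac{\kappa}{\sin(j\pi/n)},\qquad j=1,\dots,N. \tag{9}
$$

By Eq. (6), an eigenvector for the eigenvalue $0$ is determined by its cavity component: $\psi_j=-g_j\psi_0/z_j$. There is only one such vector, so Eq. (9) is an EP$_{N+1}$.

Equation (8) also shows that the only solutions are the $N!$ relabelings of Eq. (9). For $N=2$ we recover the values $|\delta_j|=\kappa/\sqrt3$ and $g_j=2\kappa/\sqrt3$ of Refs. [6,7].

### B. The asymmetric case of arbitrary rates

Unequal rates can also be accommodated. For $(\kappa_1,\kappa_2,\kappa_3)=(1,4,1)\kappa$, substitution in Eq. (7) verifies an EP$_4$ at

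$$
\delta_0=0,\quad(\delta_1,\delta_2,\delta_3)=(\sqrt3,0,-\sqrt3)\kappa,\quad (g_1,g_2,g_3)=(2,8,2)\frac{\kappa}{\sqrt3}.
$$

We now show that a solution always exists.

Take any tree and any real rates $k_v$, with mean $\bar k$. Define the imbalance of each branch by

$$
s_v=\sum_{u\in T_v}(k_u-\bar k),\qquad v\neq0. \tag{10}
$$

We call the rates *unbalanced* if no $s_v$ vanishes. This means that no single cut divides the network into two parts with the same mean rate.

For unbalanced rates, let $L$ be the number of bijections $r$ from the nodes to $\{1,\dots,n\}$ that satisfy

$$
{\rm sgn}\,[r(v)-r(\hat v)]={\rm sgn}\,s_v\qquad\text{for all }v\ne0. \tag{11}
$$

A tree has no cycles, so $L\ge1$.

**Theorem 1.** *Let the rates be unbalanced.*

*(a) For any real $\lambda_1,\dots,\lambda_n$, with repetitions allowed, there are real detunings and positive couplings for which $H$ has the eigenvalues $\lambda_m-i\bar k$.*

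*(b) For all rates outside a set of measure zero, at least $L$ different choices of these parameters give an EP$_n$ at $-i\bar k$.*

*(c) Consider CPA with Eq. (4). Suppose $\kappa_v\ge0$ for $v\neq0$, with $\kappa_v>0$ at every node without children. Then the rates are automatically unbalanced, and each eigenvalue in (a) has a single Jordan block. In particular, a real-frequency EP$_n$ exists for every such choice of decay rates.*

*(d) For a star or a chain, each eigenvalue in (a) has a single Jordan block for all unbalanced rates.*

In case (c) all $s_v$ are positive. The hook-length formula for trees [18] then gives $L=n!/\prod_v|T_v|$, with $T_0=T$. For the star this is $N!$, which is the exact number of solutions found in Sec. III A.

The hypothesis cannot simply be dropped. For two modes with equal rates, $H+i\bar k$ is Hermitian and has no EP.

We use the following properties of the Brouwer degree [19]. It is an integer attached to a continuous map from an open set $X\subset\mathbb R^d$ to $\mathbb R^d$ whose zero set is compact. It is constant under deformations that keep all zeros in a compact subset of $X$. If it is nonzero, a zero exists. If all zeros are nondegenerate, it equals the sum of the signs of their Jacobians.

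#### 1. Proof of part (a)

Adding $i\bar k$ to $H$, we may assume that the prescribed rates have zero sum. We denote them by $k_v^\circ$ and their imbalances by $s_v^\circ$.

We treat the rates as unknowns too, and work on

$$
X=\{(z,t):z\in\mathbb C^n,\ t\in(0,\infty)^N\}.
$$

On $X$ we set $k_v=-{\rm Im}\,z_v$ and $s_v=\sum_{u\in T_v}k_u$.

Let $y_m=m-(n+1)/2$, and choose $\epsilon_0>0$ so small that

$$
\epsilon_0\sum_m|y_m|<\min_v|s_v^\circ|. \tag{12}
$$

For $0\le\epsilon\le\epsilon_0$, put $\mu_m=\lambda_m-i\epsilon y_m$. For $R\ge0$, consider the equations

$$
\chi(x)-\prod_m(x-\mu_m)=0, \tag{13}
$$

$$
s_v-s_v^\circ+R\,t_v(k_v-k_{\hat v})=0,\qquad v\ne0. \tag{14}
$$

Equation (13) is read coefficient by coefficient. The left-hand sides define a map $\Phi_{R,\epsilon}:X\to\mathbb C^n\times\mathbb R^N$ between spaces of equal real dimension.

Since $\sum_my_m=0$, Eq. (13) implies $\sum_vk_v=0$. At $R=0$, Eq. (14) then gives $k=k^\circ$. The zeros of $\Phi_{0,0}$ are therefore exactly the solutions we seek.

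*Step 1: the zeros are bounded.* In this step and the next we also allow $t_v=0$.

Subtract from Eq. (14) at $v$ the same equation at each child of $v$. At the root, use $\sum_vk_v=0$ in place of Eq. (14). The result is a discrete diffusion equation,

$$
k_v+R\sum_{u\sim v}g_{uv}^2(k_v-k_u)=k_v^\circ .
$$

Multiplying by $k_v$ and summing over $v$ gives

$$
\|k\|^2+R\sum_{v\ge1}t_v(k_v-k_{\hat v})^2=k\cdot k^\circ .
$$

By the Cauchy–Schwarz inequality,

$$
\|k\|\le\|k^\circ\|,\qquad R\sum_{v\ge1}t_v(k_v-k_{\hat v})^2\le\|k^\circ\|^2. \tag{15}
$$

Equations (5) and (13) now yield

$$
\sum_v\delta_v^2+2\sum_{v\ge1}t_v\le\sum_m\lambda_m^2+\|k^\circ\|^2. \tag{16}
$$

So the zeros are bounded uniformly in $R$ and $\epsilon$.

*Step 2: no coupling vanishes.* Suppose $t_v=0$ at a zero. Equation (14) gives $s_v=s_v^\circ$.

The branch $T_v$ is decoupled, so its eigenvalues are the $\mu_m$ with $m$ in some subset $I$. The imaginary part of its trace gives $s_v=\epsilon\sum_{m\in I}y_m$. This contradicts Eq. (12).

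By Steps 1 and 2, the zeros stay in a compact subset of $X$ as long as $R$ is bounded. The degree of $\Phi_{R,\epsilon}$ is therefore independent of $R$ and $\epsilon$.

*Step 3: the zeros at large $R$.* Fix $\epsilon=\epsilon_0$ and take any sequence of zeros with $R\to\infty$. By Step 1 it has a convergent subsequence.

By Eq. (15), the limit satisfies $k_v=k_{\hat v}$ on every link with $t_v>0$. The limiting $H$ is thus a direct sum of blocks, each a real symmetric matrix plus an imaginary multiple of the identity. All eigenvalues of one block have the same imaginary part.

The $\mu_m$ have distinct imaginary parts, so every block is a single node. Hence $t\to0$ and $z_v\to\mu_{r(v)}$ for some bijection $r$.

Put $\tau_v=Rt_v$. Along the subsequence, Eq. (14) gives

$$
\tau_v\to\frac{s_v^\circ-\epsilon_0\sum_{u\in T_v}y_{r(u)}}{\epsilon_0\,[r(v)-r(\hat v)]}. \tag{17}
$$

By Eq. (12), the numerator is nonzero and has the sign of $s_v^\circ$. Since $\tau_v>0$ along the sequence, $r$ must satisfy Eq. (11).

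Conversely, each $r$ satisfying Eq. (11) defines a point $(z,\tau)$ with $z_v=\mu_{r(v)}$ and with $\tau_v>0$ given by Eq. (17). In the variables $(z,\tau)$, Eqs. (13) and (14) are smooth in $1/R$, and this point solves them at $1/R=0$.

At $1/R=0$, Eq. (13) does not involve $\tau$. The Jacobian is therefore block triangular, with real determinant

$$
\prod_{l<m}|\mu_l-\mu_m|^2\ \prod_{v\ge1}(k_v-k_{\hat v}).
$$

The first factor is the squared modulus of the Vandermonde determinant, which is the complex Jacobian of the map from roots to coefficients. By Eq. (11), the whole determinant is nonzero and has the sign $\prod_v{\rm sgn}\,s_v^\circ$. This sign is the same for every $r$.

By the implicit function theorem, each of these $L$ points continues to a unique nearby zero for large $R$. The subsequence argument shows that there are no other zeros. Rescaling $t$ to $\tau$ preserves orientation, so

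$$
\deg\Phi_{0,0}=L\prod_{v\ge1}{\rm sgn}\,s_v^\circ\neq0. \tag{18}
$$

This proves part (a). ∎

#### 2. Proof of part (b)

Take all $\lambda_m=0$. We first study the equation $\chi=x^n$ for complex $z$ at fixed $t$.

The coefficient of $x^{n-m}$ in $\chi$ is, up to sign, the $m$th elementary symmetric polynomial in $z$ plus terms of lower degree. These leading forms vanish together only at $z=0$, so there are no solutions at infinity. By Bézout's theorem there are exactly $n!$ solutions counted with multiplicity, as in Ref. [15].

**Lemma.** *There is a nonzero polynomial $\Delta(t)$ such that, whenever $\Delta(t)\ne0$, the Jacobian of the coefficients of $\chi$ with respect to $z$ is invertible at every solution of $\chi=x^n$.*

*Proof.* Since there are no solutions at infinity, projective elimination shows that the values of $t$ admitting a singular solution form an algebraic set. It suffices to find one $t$ with $n!$ distinct solutions, because these are then all simple.

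We construct such a $t$ by induction on $n$. We also require that $\chi_v(0)\ne0$ for every node $v$ at every solution. For $n=1$ both claims are clear.

Let $T$ be obtained from a tree $\tilde T$ by attaching a leaf $w$ to a node $u$. Give $\tilde T$ the couplings supplied by the induction, and mark its polynomials with a tilde. Put $t_w=h^n$ and $z_w=h\xi$. Then

$$
\chi=(x-h\xi)\,\tilde\chi-h^n\tilde\chi_u .
$$

Divide $x^n+h^n\tilde\chi_u(x)$ by $x-h\xi$ and compare the quotient and remainder. For $h\neq0$, the equation $\chi=x^n$ becomes

$$
\tilde\chi(x)=x^{n-1}+O(h),\qquad \xi^n+\tilde\chi_u(h\xi)=0,
$$

where the $O(h)$ term is a polynomial in all the variables.

At $h=0$, the first equation has $(n-1)!$ simple solutions. For each of them the second has $n$ simple nonzero roots, because $\tilde\chi_u(0)\ne0$. The Jacobian is block triangular, so all $n!$ solutions persist and remain distinct for small $h>0$.

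It remains to check the minors. From $\chi(0)=0$ we get

$$
\chi_w(0)=\tilde\chi(0)=-h^{n-1}\tilde\chi_u(0)/\xi\ne0.
$$

For $v\in\tilde T$ we have $\chi_v(0)=-h\xi\,\tilde\chi_v(0)+O(h^n)$, which is nonzero for small $h$. This completes the induction. ∎

Now split the solutions of $\chi=x^n$ in $X$ according to whether $\Delta(t)$ vanishes.

Those with $\Delta(t)=0$ form a semialgebraic set of dimension at most $N-1$, since each $t$ carries finitely many $z$. Their image under $(z,t)\mapsto s\in\mathbb R^N$ therefore has measure zero [20].

Those with $\Delta(t)\ne0$ form a smooth $N$-dimensional manifold. By Sard's theorem, the critical values of $s$ on this manifold also have measure zero.

If $s^\circ$ avoids both null sets, every zero of $\Phi_{0,0}$ is nondegenerate. Equation (18) then requires at least $L$ zeros. The change of variables $k\mapsto(\bar k,s)$ is linear and invertible, so the excluded rates have measure zero.

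Finally, each of these zeros is a single Jordan block. If $H$ had rank at most $n-2$, all the minors $\chi_v(0)=-\partial\chi(0)/\partial z_v$ would vanish. This would contradict the Lemma. ∎

#### 3. Proof of parts (c) and (d)

In case (c), $\bar k=0$ and every branch contains a node without children. Hence $s_v>0$ for all $v\ne0$.

Let $\psi$ be an eigenvector with a real eigenvalue, and suppose $\psi_0=0$. Then

$$
0={\rm Im}\,\psi^\dagger H\psi=-\sum_{v\ge1}\kappa_v|\psi_v|^2,
$$

so $\psi$ vanishes at every node without children. If $\psi$ vanishes on $T_v$, the eigenvalue equation at $v$ gives $\psi_{\hat v}=0$. Working inward gives $\psi=0$.

An eigenvector is therefore determined by $\psi_0$, and each eigenspace is one-dimensional.

For (d), we again shift to $\bar k=0$. In a star centered at node $0$, ${\rm Im}\,z_j=-s_j\ne0$. So $\psi_j=g_j\psi_0/(\lambda-z_j)$ for any real eigenvalue $\lambda$. In a chain, an eigenvector is determined by its value at one end. ∎

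#### 4. Stability against additional couplings

Let $W$ be a complex matrix with zero diagonal. It may describe dipole–dipole interactions, collective decay, or extra links that close loops.

Choose a bounded open neighborhood of the zeros of $\Phi_{0,0}$ whose closure lies in $X$. Replacing $H$ by $H+W$ changes $\Phi_{0,0}$ uniformly little on this closure. For sufficiently small $W$, the degree on the neighborhood is still given by Eq. (18). The prescribed spectrum can therefore be restored by retuning the detunings and the tree couplings alone.

As $W\to0$, the retuned solutions approach the unperturbed ones. Having rank at least $n-1$ is an open condition, so the single Jordan blocks in (b)–(d) persist.

In particular, under CPA an EP$_n$ exists on any connected graph of lossy modes, with every link nonzero. It suffices to choose a spanning tree and make the remaining links weak.

## IV. OUTPUT AND ABSORPTION SPECTRA

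### A. CPA conditions and the output spectrum

Drive the two ports in phase at detuning $\omega$, with

$$
(p_{\rm in}^{(1)},p_{\rm in}^{(2)})=(\sqrt\alpha,\sqrt\beta)\,p/\sqrt{\kappa_{\rm ex}}.
$$

The driven network has the Hamiltonian $H-2i\kappa_{\rm ex}e_0e_0^{\mathsf T}$, where $e_0$ is the unit vector of the cavity. Its characteristic polynomial is $\chi+2i\kappa_{\rm ex}Q$.

Equations (1) and (2) and Cramer's rule give $p^{(l)}_{\rm out}=S(\omega)p^{(l)}_{\rm in}$ at both ports, with

$$
S(\omega)=-\frac{\chi(\omega)}{\chi(\omega)+2i\kappa_{\rm ex}Q(\omega)}. \tag{19}
$$

The absorbed fraction is $1-|S|^2$. Theorem 1 thus allows the $n$ CPA frequencies to be placed anywhere on the real axis.

From now on let all $\kappa_v>0$, so that $Q$ has no real zeros. At the EP$_n$,

$$
|S(\omega)|^2=\Big(\frac{\omega}{\Omega}\Big)^{2n}[1+O(\omega)],\qquad \Omega^n=2\kappa_{\rm ex}|Q(0)|. \tag{20}
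$$

The third-order points of Refs. [6–8] correspond to the exponent $6$.

### B. The absorption spectrum

A large exponent is useful only if the scale $\Omega$ does not collapse as $n$ grows. We now show that it cannot.

Let $\kappa_-$ and $\kappa_+$ be the smallest and largest of $\kappa_1,\dots,\kappa_N$, and put $\rho_\pm=\kappa_{\rm ex}/(\kappa_e+\kappa_\pm)$.

**Theorem 2.** *Let $\chi=x^n$ under CPA, where $A$ may be any Hermitian matrix. Then*

$$
2\kappa_-\,\rho_-^{1/n}\le\Omega\le2\kappa_+\,\rho_+^{1/n}. \tag{21}
$$

*Either bound is attained exactly when all the $\kappa_v$ with $v\ge1$ are equal. Moreover, for real $\omega\neq0$,*

$$
\frac1{|S(\omega)|}\ge\rho_-\Big(1+\frac{4\kappa_-^2}{\omega^2}\Big)^{n/2}-|1-\rho_-|. \tag{22}
$$

*Proof.* We use a maximum-modulus argument of the kind familiar from broadband matching [21]. For $c>0$, put $b=\kappa_e+c$ and

$$
D_c(x)=x^n+2ibQ(x),\qquad F_c(x)=\frac{D_c(x)}{(x+2ic)^n}.
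$$

The function $F_c$ is analytic for ${\rm Im}\,x\ge-c$ and tends to $1$ at infinity.

On the line ${\rm Im}\,x=-c$, let $\psi=(x-H)^{-1}e_0$, so that $\psi_0=Q(x)/x^n$. The imaginary part of $\psi^\dagger(x-H)\psi=\psi_0^*$ reads

$$
-{\rm Im}\,\psi_0=-b|\psi_0|^2+\sum_{v\ge1}(\kappa_v-c)|\psi_v|^2 .
$$

On this line $|x|=|x+2ic|$. Therefore

$$
|F_c|^2=|1+2ib\psi_0|^2=1+4b\sum_{v\ge1}(\kappa_v-c)|\psi_v|^2. \tag{23}
$$

For $c=\kappa_+$, Eq. (23) gives $|F_c|\le1$ on the line. The maximum principle extends this to the half-plane above it.

For $c=\kappa_-$, Eq. (23) gives $|F_c|\ge1$ on the line. The polynomial $D_c$ is the characteristic polynomial of $H-2ibe_0e_0^{\mathsf T}$, all of whose decay rates are at least $c$. So $D_c$ has no zeros above the line. The maximum principle for $1/F_c$ then gives $|F_c|\ge1$ throughout the half-plane.

Since $|F_c(0)|=2b|Q(0)|/(2c)^n$, these two inequalities prove Eq. (21).

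Equality at $x=0$ forces $F_c\equiv1$. Comparing the coefficients of $x^{n-1}$ gives $\kappa_e=Nc$, and by Eq. (4) all the rates then equal $c$. Conversely, for equal rates the two bounds coincide.

Finally, for $c=\kappa_-$, Eq. (19) reads

$$
-\frac1S=1-\rho_-+\rho_-\frac{D_c(\omega)}{\omega^n}.
$$

Inserting $|D_c(\omega)|\ge|\omega+2ic|^n$ gives Eq. (22). ∎

By Eq. (4), $\rho_-\ge N/(N+1)$. Hence $\Omega\ge\sqrt2\,\kappa_-$ for every network and every order.

For the identical emitters of Eq. (9), the complete line shape follows from Eq. (8):

$$
S(\omega)=-\frac{\omega^n}{(1-\rho)\,\omega^n+\rho\,(\omega+2i\kappa)^n},\qquad \rho=\frac{\kappa_{\rm ex}}{n\kappa}. \tag{24}
$$

If $\kappa_{\rm int}=\kappa$, then $\rho=1$ and $|S|^2=[\omega^2/(\omega^2+4\kappa^2)]^n$, which saturates Eq. (22). The absorption then exceeds 99% for

$$
|\omega|<\frac{2\kappa}{\sqrt{100^{1/n}-1}}.
$$

This half-width is $1.05\kappa$, $1.36\kappa$ and $1.86\kappa$ for $n=3$, $4$ and $6$, respectively.

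## V. EXPERIMENTAL IMPLEMENTATION

The mirror reflectances set Eq. (4). The position of an emitter in the standing wave sets its coupling, and a local light shift sets its detuning.

Equation (5) limits the tuning range needed. At any EP$_n$ of CPA,

$$
\sum_v\delta_v^2+2\sum_{v\ge1}g_v^2=\kappa_e^2+\sum_{v\ge1}\kappa_v^2 .
$$

For comparable decay rates, the required couplings and detunings therefore grow at most linearly with $N$.

As an example, take the rates $\kappa/2\pi=2$ MHz and $\kappa_{\rm int}/2\pi=0.5$ MHz used in Ref. [7]. Equation (9) gives the following settings, in units of $2\pi\times$MHz.

| Order | $\delta_j$ | $g_j$ | $\alpha=\beta$ |
|---|---|---|---|
| EP$_4$ | $2,\ 0,\ -2$ | $2.83,\ 2,\ 2.83$ | $3.25$ |
| EP$_6$ | $3.46,\ 1.15,\ 0,\ -1.15,\ -3.46$ | $4,\ 2.31,\ 2,\ 2.31,\ 4$ | $5.25$ |

Theorem 1 also applies to two nanofiber cavities joined by a fiber mode [2], provided the cavity–fiber couplings are adjustable. With two emitters in each cavity, the network has seven nodes and supports an EP$_7$ for all positive decay rates. For almost all rates there are at least $7!/(7\cdot4\cdot3)=60$ tunings.

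The results have three limitations. They concern the linear response, so the emitters must remain unsaturated. For unequal rates, the proof gives existence and a bounded search region but no closed formula. On a general tree outside cases (c) and (d), the $n$-fold eigenvalue exists for all unbalanced rates, but we have proved that it is a single Jordan block only for almost all of them.

## VI. CONCLUSION

We have shown that unequal decay rates do not limit the order of an exceptional point of CPA. Any loop-free network of $n$ lossy cavities and emitters reaches order $n$ with real detunings and real couplings alone, and the EP can be restored in the presence of weak additional interactions. The maximal order is also reached for almost every distribution of gain and loss, in at least $L$ ways.

For identical emitters in one cavity, Eq. (9) gives all solutions and contains the known symmetric EP$_3$ as the case $N=2$. At the EP the output vanishes as $\omega^{2n}$, on a frequency scale that is bounded sharply in terms of the decay rates and does not collapse as the order grows.
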